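\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\div{\mathop{\rm div}\nolimits}
\def\de{\,\mathrm d}
\def\R{\mathbb R}
\def\M{\mathbb R^{d\times d}_{sym}}

\begin{document}

\title[A short existence proof for a nonlinear Kelvin-Voigt type model]{A short existence proof for a nonlinear Kelvin-Voigt type model of dynamic fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence theorem of Caponi, Carbotti, and Sapio for a viscoelastic body with an implicit nonlinear constitutive law and a prescribed growing crack. At each time step the acceleration and the stress minimise a complementary energy, so the constitutive law is neither regularised nor inverted. A single estimate, which needs no Gronwall lemma, gives both the compactness of the scheme and the square integrability of the acceleration.
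\end{abstract}

\maketitle

\noindent{\bf Keywords}: dynamic fracture, cracking domains, implicit constitutive laws, complementary energy, viscoelastic paradox.

\medskip

\noindent{\bf MSC 2020}: 35A01, 35L53, 35Q74, 74D10, 74R10.

\section{Introduction}

When a crack $\Gamma_t$ grows in a prescribed way inside a body $\Omega\subset\R^d$, the displacement $u$ and the stress $\sigma$ obey the balance of momentum
\begin{equation}\label{eq:momentum}
\ddot u(t)-\div(\sigma(t))=f(t)\quad\text{in $\Omega\setminus\Gamma_t$, $t\in[0,T]$}.
\end{equation}
A constitutive law relates $\sigma$ to the strain $eu:=\frac12(\nabla u+\nabla u^T)$ and to its rate. For linear elastic and linear Kelvin-Voigt materials, solutions were constructed by Dal Maso and Larsen~\cite{DML} in the scalar case and by Tasso~\cite{Tasso} in the vectorial one. In the Kelvin-Voigt case the energy balance leaves no energy for the creation of new crack surface, a fact known as the \emph{viscoelastic paradox}.

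Here we are concerned with the implicit law
\begin{equation}\label{eq:law}
G(\sigma(t))=eu(t)+e\dot u(t)\quad\text{in $\Omega\setminus\Gamma_t$, $t\in[0,T]$},
\end{equation}
where $G$ is the gradient of a convex function $\phi$ with $p$-growth, and need not be invertible. Laws of this form were studied by Bul\'i\v cek, Patel, \c Seng\"ul, and S\"uli~\cite{BPSS} in domains without cracks, and by Patel~\cite{Patel} in a phase-field model. For prescribed growing cracks, Caponi, Carbotti, and Sapio~\cite[Theorem~2.8]{CCS} proved that there is a weak solution with square integrable acceleration, and deduced the paradox from this regularity.

Their proof replaces $G$ by an invertible approximation and solves the time-discrete problems by the Browder-Minty theorem. A first energy estimate is obtained by discrete integration by parts and a discrete Gronwall lemma. It is then used in a second estimate, which bounds the acceleration. The passage to the limit involves six interpolants of the displacement and the velocity, the Aubin-Lions lemma, a density argument for the test functions, and Minty's method.

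The purpose of this paper is to give a simpler proof of the same result, stated below as Theorem~\ref{thm:main}. It rests on three observations.

First, each time step can be solved for the stress. If the acceleration and the stress minimise a complementary energy under the constraint~\eqref{eq:momentum}, then the Euler-Lagrange equation is~\eqref{eq:law} itself, together with the Dirichlet condition. Thus $G$ never has to be inverted.

Second, the first energy estimate is unnecessary. Set $v:=u+\dot u$, let $\phi^*$ be the convex conjugate of $\phi$, and suppose for a moment that the Dirichlet datum vanishes. Testing~\eqref{eq:momentum} with $\dot v$ formally gives
\begin{equation}\label{eq:formal}
\|\ddot u\|_2^2+\frac{\mathrm d}{\mathrm dt}\left(\frac12\|\dot u\|_2^2+\int_\Omega\phi^*(ev)\de x\right)=\int_\Omega f\cdot(\dot u+\ddot u)\de x.
\end{equation}
After integration in time, the left-hand side is quadratic in $\ddot u$, while the right-hand side grows at most linearly. We use one approximate displacement, of class $C^1$ and with piecewise constant acceleration, for which the inertial terms in~\eqref{eq:formal} are computed exactly.

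Third, since the crack grows, the limit $v$ is itself an admissible test function in the discrete equations, once its boundary datum is subtracted. Minty's method therefore applies without testing the limit equation, and no density argument is needed.

Several ingredients come from earlier work. Time discretisation on cracking domains is taken from~\cite{DML}; see~\cite{GS} for minimising movements on variable domains. The unknown $u+\dot u$, the use of its increment as a test function, and the convexity inequality for $\phi^*$ appear in the second estimate of~\cite[Corollary~3.4]{CCS}, a paper which builds on~\cite{BPSS}. As in those works, the constitutive law is identified by the method of~\cite{Minty}. The complementary energy principle is classical convex duality~\cite{ET}, and piecewise constant accelerations are familiar in structural dynamics~\cite{Newmark}. Our contribution is the way these tools are combined. No result of~\cite{CCS} or~\cite{BPSS} is used in the proofs.

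We also settle a point concerning the Dirichlet datum $z$. The hypothesis in the arXiv version of~\cite{CCS} makes $\ddot z$ integrable in time with exponent $p'=\frac{p}{p-1}$, whereas the estimates there use its square integrability, which follows only if $p\le2$. Lemma~\ref{lem:lift} allows us to prove the theorem under the hypothesis as stated. It can be skipped if $p\le 2$ or if $\ddot z$ is assumed to be square integrable.

The paper is organised as follows. Section~\ref{sec:setting} contains the assumptions and the statement of the theorem, and Section~\ref{sec:existence} contains its proof. For completeness, in Section~\ref{sec:paradox} we recall how the viscoelastic paradox follows.

\section{Notation and setting of the problem}\label{sec:setting}

\subsection{Notation}
We write $\M$ for the space of symmetric $d\times d$ matrices, with the Frobenius product $\xi\cdot\eta$, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The Lebesgue and Hausdorff measures are $\mathcal L^d$ and $\mathcal H^{d-1}$. Sobolev functions of time are identified with their continuous representatives. The letters $c$ and $C$ denote positive constants which depend only on the data and may change from line to line.

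\subsection{Mathematical framework}
Let $T>0$, $d\ge2$, and $1<p<2^*$, where $2^*:=\frac{2d}{d-2}$ if $d>2$ and $2^*:=\infty$ if $d=2$. We fix a bounded Lipschitz open set $\Omega\subset\R^d$, a Borel set $\partial_D\Omega\subset\partial\Omega$, and a crack path $\Gamma\subset\overline\Omega$. We assume that:
\begin{itemize}
\item[(E1)] $\Gamma$ is closed, $\mathcal L^d(\Gamma)=0$, and $\mathcal H^{d-1}(\Gamma\cap\partial\Omega)=0$;
\item[(E2)] $\Omega\setminus\Gamma=\Omega_1\cup\Omega_2$, where $\Omega_1,\Omega_2$ are disjoint Lipschitz open sets;
\item[(E3)] the sets $\Gamma_t\subset\Gamma$ are closed, and $\Gamma_s\subset\Gamma_t$ for $0\le s\le t\le T$.
\end{itemize}
We use the spaces
\begin{gather*}
H:=L^2(\Omega;\R^d),\qquad S:=L^p(\Omega;\M),\qquad S':=L^{p'}(\Omega;\M),\qquad V:=W^{1,p'}(\Omega\setminus\Gamma;\R^d),\\
V_t:=W^{1,p'}(\Omega\setminus\Gamma_t;\R^d),\qquad V_t^D:=\{\varphi\in V_t:\varphi=0\text{ on }\partial_D\Omega\},
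\end{gather*}
with their usual norms, and we denote the pairing of $S$ and $S'$ by $(\cdot,\cdot)_{p,p'}$. All these spaces are separable and reflexive, and the $V_t^D$ form a nondecreasing family of closed subspaces of $V$.

We need two standard facts, applied in $\Omega_1$ and in $\Omega_2$. Since $p'>\frac{2d}{d+2}$, the embedding $V\hookrightarrow H$ is compact by the Rellich-Kondrachov theorem. Moreover,
\begin{equation}\label{eq:korn}
\|\varphi\|_V\le C(\|\varphi\|_H+\|e\varphi\|_{p'})\quad\text{for all $\varphi\in V$}.
\end{equation}
This is the second Korn inequality $\|\varphi\|_V\le C(\|\varphi\|_{p'}+\|e\varphi\|_{p'})$ (see, e.g.,~\cite{DuMu}), combined with Ehrling's inequality $\|\varphi\|_{p'}\le\varepsilon\|\varphi\|_V+C_\varepsilon\|\varphi\|_1$.

The map $G\colon\M\to\M$ is assumed to satisfy, for some $b_1,b_3>0$ and $b_2\ge0$:
\begin{itemize}
\item[(G1)] $G=\nabla\phi$ for a convex function $\phi\in C^1(\M)$, which we normalise by $\phi(0)=0$;
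\item[(G2)] $G(\xi)\cdot\xi\ge b_1|\xi|^p-b_2$ for all $\xi\in\M$;
\item[(G3)] $|G(\xi)|\le b_3(1+|\xi|^{p-1})$ for all $\xi\in\M$.
\end{itemize}
The load, the Dirichlet datum, and the initial data satisfy:
\begin{itemize}
\item[(D1)] $f\in L^2(0,T;H)$;
\item[(D2)] $z\in W^{2,p'}(0,T;V_0)$;
\item[(D3)] $u^0\in z(0)+V_0^D$ and $u^1\in\dot z(0)+V_0^D$.
\end{itemize}

We impose $u=z$ on $\partial_D\Omega$, and zero traction on the crack and on the rest of $\partial\Omega$. The notion of solution is that of~\cite[Definition~2.3]{CCS}. Let
\begin{align*}
\mathcal V&:=\{u\in W^{1,p'}(0,T;V)\cap W^{1,\infty}(0,T;H):u(t)\in V_t\text{ for all }t\in[0,T]\},\\
\mathcal D&:=\{\varphi\in C_c^1(0,T;V):\varphi(t)\in V_t^D\text{ for all }t\in[0,T]\}.
\end{align*}

\begin{definition}[Weak solution]\label{def:weak}
We call $(u,\sigma)\in\mathcal V\times L^p(0,T;S)$ a \emph{weak solution} if
\begin{itemize}
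\item[(i)] $u(t)-z(t)\in V_t^D$ for all $t\in[0,T]$;
\item[(ii)] for all $\varphi\in\mathcal D$,
\begin{equation}\label{eq:weak}
-\int_0^T(\dot u,\dot\varphi)_H\de t+\int_0^T(\sigma,e\varphi)_{p,p'}\de t=\int_0^T(f,\varphi)_H\de t;
\end{equation}
\item[(iii)] $G(\sigma(t))=eu(t)+e\dot u(t)$ for a.e.\ $t\in[0,T]$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Under the assumptions above, there is a weak solution $(u,\sigma)$ such that $u\in W^{2,2}(0,T;H)$, $u(0)=u^0$, and $\dot u(0)=u^1$. In addition, $u\in W^{1,\infty}(0,T;V)$ and $\sigma\in L^\infty(0,T;S)$.
\end{theorem}

\begin{remark}
The first sentence of Theorem~\ref{thm:main} is~\cite[Theorem~2.8]{CCS}. There it is also assumed that $\partial_D\Omega$ contains a portion of each $\partial\Omega_i$, which we do not need. The monotonicity of the cracks is printed there for $s>0$, but it is used for $s=0$ as well.
\end{remark}

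\section{Existence of a weak solution}\label{sec:existence}

In this section we prove Theorem~\ref{thm:main}. We solve one time step in Lemma~\ref{lem:step}, bound the approximate solutions in Lemma~\ref{lem:estimate}, and then pass to the limit.

For $\xi\in S$ and $\eta\in S'$ we set
\[
\Phi(\xi):=\int_\Omega\phi(\xi)\de x,\qquad\Phi^*(\eta):=\sup_{\zeta\in S}\big\{(\zeta,\eta)_{p,p'}-\Phi(\zeta)\big\}\ge0.
\]
By (G3), $G$ maps bounded subsets of $S$ to bounded subsets of $S'$. By dominated convergence, the convex functional $\Phi$ is continuous and G\^ateaux differentiable, with differential $G$.

\begin{lemma}
The functional $\Phi^*$ is finite, and for all $\xi\in S$ and $\eta\in S'$
\begin{gather}
c\|\xi\|_p^p-C\le\Phi(\xi)\le C(1+\|\xi\|_p^p),\label{eq:growth}\\
\Phi^*(G(\xi))\ge c\|\xi\|_p^p-C,\label{eq:coercive}\\
\Phi^*(G(\xi))-\Phi^*(\eta)\le(\xi,G(\xi)-\eta)_{p,p'}.\label{eq:convex}
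\end{gather}
\end{lemma}

\begin{proof}
Convexity gives the pointwise inequalities
\[
\phi(\xi)\le G(\xi)\cdot\xi,\qquad\phi(2\xi)\ge\phi(\xi)+G(\xi)\cdot\xi\ge G(0)\cdot\xi+G(\xi)\cdot\xi.
\]
With (G2) and (G3), they imply~\eqref{eq:growth}, and hence $\Phi^*$ is finite. Choosing $\zeta=\varepsilon\xi$ in the supremum, with $0<\varepsilon<1$, we get $\Phi^*(G(\xi))\ge(b_1\varepsilon-C\varepsilon^p)\|\xi\|_p^p-C$, which is~\eqref{eq:coercive} for small $\varepsilon$. Finally, the concave functional $\zeta\mapsto(\zeta,G(\xi))_{p,p'}-\Phi(\zeta)$ is stationary at $\xi$, so $\Phi^*(G(\xi))=(\xi,G(\xi))_{p,p'}-\Phi(\xi)$. Since $\Phi^*(\eta)\ge(\xi,\eta)_{p,p'}-\Phi(\xi)$, we obtain~\eqref{eq:convex}.
\end{proof}

The next lemma is the complementary energy principle.

\begin{lemma}\label{lem:step}
Let $X$ be a closed subspace of $V$, and let $\alpha>0$, $r,F\in H$, and $h\in V$. There exists $(a,\sigma)\in H\times S$ such that, with $v:=r+\alpha a$,
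\[
v-h\in X,\qquad G(\sigma)=ev,\qquad(a-F,\varphi)_H+(\sigma,e\varphi)_{p,p'}=0\quad\text{for all $\varphi\in X$}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:korn}, the subspace $Y:=\{(\varphi,e\varphi):\varphi\in X\}$ is closed in $H\times S'$. Let $Y^\perp\subset H\times S$ be its annihilator. The third condition says that $(a,\sigma)$ belongs to the closed affine space $(F,0)+Y^\perp$. On this space we minimise
\[
J(a,\sigma):=\frac\alpha2\|a\|_H^2+(r-h,a)_H+\Phi(\sigma)-(\sigma,eh)_{p,p'}.
\]
A minimiser exists, because $H\times S$ is reflexive and $J$ is convex, continuous, and coercive by~\eqref{eq:growth}. The differential of $J$ at the minimiser is $(v-h,G(\sigma)-eh)\in H\times S'$. It vanishes on $Y^\perp$, so it belongs to $Y$ by the Hahn-Banach theorem. This gives the first two conditions.
\end{proof}

We now define the scheme. Set $g:=z+\dot z\in W^{1,p'}(0,T;V_0)$. Given $n\in\mathbb N$, let $\tau:=T/n$, $t_k:=k\tau$, and $I_k:=(t_{k-1},t_k]$. Let $f_n$ be equal on each $I_k$ to the mean value of $f$ over $I_k$, so that $f_n\to f$ in $L^2(0,T;H)$.

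We look for $u_n\in W^{2,2}(0,T;H)$ and $\sigma_n\in L^\infty(0,T;S)$ such that $u_n(0)=u^0$, $\dot u_n(0)=u^1$, and $(\ddot u_n,\sigma_n)$ takes a constant value $(a^k,\sigma^k)\in H\times S$ on each $I_k$. The function $v_n:=u_n+\dot u_n$ then satisfies
\[
v_n(t_k)=r^k+\left(\tau+\tfrac{\tau^2}2\right)a^k,\quad\text{where }r^k:=u_n(t_{k-1})+(1+\tau)\dot u_n(t_{k-1}).
\]
For $k=1,\dots,n$ in turn, we choose $(a^k,\sigma^k)$ by Lemma~\ref{lem:step}, with $X=V^D_{t_k}$, $\alpha=\tau+\frac{\tau^2}2$, $r=r^k$, $F=f_n(t_k)$, and $h=g(t_k)$. In this way
\begin{gather}
v_n(t_k)-g(t_k)\in V^D_{t_k},\qquad G(\sigma^k)=ev_n(t_k),\label{eq:nodes}\\
(\ddot u_n(t)-f_n(t),\varphi)_H+(\sigma_n(t),e\varphi)_{p,p'}=0\quad\text{for all $t\in I_k$ and $\varphi\in V^D_{t_k}$}.\label{eq:scheme}
\end{gather}
By (D3), the inclusion in~\eqref{eq:nodes} holds for $k=0$ too.

To estimate the contribution of the Dirichlet datum when $p>2$, we use the rescaling in the normal direction which underlies multiplicative trace inequalities.

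\begin{lemma}\label{lem:lift}
For every $h\in V$ there is $\tilde h\in h+V_0^D$ such that $\|\tilde h\|_H^2+\|e\tilde h\|_{p'}\le C(1+\|h\|_V)^{p'}$.
\end{lemma}

\begin{proof}
If $p\le2$, we can take $\tilde h=h$. In general, set $m:=1+\|h\|_V$ and fix $i\in\{1,2\}$. By a fixed finite partition of unity, we write $h=h_0+\sum_{j\ge1}h_j$ in $\Omega_i$. Here $h_0$ has compact support in $\Omega_i$, while each other $h_j$ vanishes outside a compact subset of an open cylinder in which, in suitable coordinates, $\Omega_i$ is the epigraph $\{x_d>\theta(x')\}$ of a Lipschitz function. We extend $h_j$ by zero above the cylinder and define
\[
\tilde h_j(x):=h_j\big(x',\theta(x')+m(x_d-\theta(x'))\big)
\]
in the part of $\Omega_i$ inside the cylinder, and $\tilde h_j:=0$ in the rest of $\Omega_i$.

This change of variables is bi-Lipschitz, fixes the graph of $\theta$, and does not decrease $x_d$. Hence $\tilde h_j\in W^{1,p'}(\Omega_i;\R^d)$, and it has the same trace on $\partial\Omega_i$ as $h_j$. The Jacobian determinant is $m$ and the Lipschitz constant is at most $Cm$, so
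\[
\|\tilde h_j\|_2^2=m^{-1}\|h_j\|_2^2\le Cm,\qquad\|\nabla\tilde h_j\|_{p'}\le Cm^{1-1/p'}\|\nabla h_j\|_{p'}\le Cm^{2-1/p'}.
\]
Both quantities are at most $Cm^{p'}$, since $p'+1/p'\ge2$. Let $\tilde h:=\sum_{j\ge1}\tilde h_j$ in $\Omega_i$. Then $\tilde h-h$ has zero trace on $\partial\Omega_i$ for $i=1,2$, and therefore belongs to $W_0^{1,p'}(\Omega;\R^d)\subset V_0^D$.
\end{proof}

We come to the a priori estimate, which is the discrete form of~\eqref{eq:formal}.

\begin{lemma}\label{lem:estimate}
There is a constant $C$, independent of $n$, such that
\[
\|u_n\|_{W^{2,2}(0,T;H)}+\|\sigma_n\|_{L^\infty(0,T;S)}+\max_{0\le k\le n}\|v_n(t_k)\|_V\le C.
\]
\end{lemma}

\begin{proof}
Let $A:=\|\ddot u_n\|_{L^2(0,T;H)}$ and $B:=\max_{1\le k\le n}\|\sigma^k\|_p$. The initial conditions give $\|u_n\|_{W^{2,2}(0,T;H)}\le C(1+A)$. We test~\eqref{eq:scheme} with
\[
\varphi=(v_n-g)(t_k)-(v_n-g)(t_{k-1})=\int_{I_k}(\dot u_n+\ddot u_n-\dot g)\de t,
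\]
which lies in $V^D_{t_k}$ by~\eqref{eq:nodes} and (E3). Since $\ddot u_n$, $f_n$, and $\sigma_n$ are constant on $I_k$, we obtain
\[
\int_{I_k}(\ddot u_n-f_n,\dot u_n+\ddot u_n)_H\de t+(\sigma^k,ev_n(t_k)-ev_n(t_{k-1}))_{p,p'}=\int_{I_k}R_n\de t,
\]
where $R_n:=(\ddot u_n-f_n,\dot g)_H+(\sigma_n,e\dot g)_{p,p'}$. By~\eqref{eq:convex} and~\eqref{eq:nodes}, the second term is at least $\Phi^*(ev_n(t_k))-\Phi^*(ev_n(t_{k-1}))$. Summing over $k=1,\dots,j$, we get
\begin{equation}\label{eq:energy}
\begin{aligned}
&\int_0^{t_j}\|\ddot u_n\|_H^2\de t+\frac12\|\dot u_n(t_j)\|_H^2+\Phi^*(G(\sigma^j))\\
&\qquad\le\frac12\|u^1\|_H^2+\Phi^*(eu^0+eu^1)+\int_0^{t_j}(f_n,\dot u_n+\ddot u_n)_H\de t+\int_0^{t_j}R_n\de t.
\end{aligned}
\end{equation}
By~\eqref{eq:scheme}, the number $R_n(t)$ does not change if an element of $V_0^D$ is added to $\dot g(t)$. Lemma~\ref{lem:lift}, applied for each fixed $t$, therefore gives
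\[
|R_n|\le C\gamma^{1/2}\|\ddot u_n-f_n\|_H+C\gamma B\quad\text{a.e.\ in $(0,T)$},\qquad\text{where }\gamma:=(1+\|\dot g\|_V)^{p'}\in L^1(0,T).
\]
By the Cauchy-Schwarz inequality, the right-hand side of~\eqref{eq:energy} is at most $C(1+A+B)$. The three terms on the left are nonnegative. We take first $j=n$, and then $j$ such that $\|\sigma^j\|_p=B$. With~\eqref{eq:coercive}, this yields
\[
A^2+B^p\le C(1+A+B).
\]
As $p>1$, both $A$ and $B$ are bounded. Consequently $v_n(t_k)$ is bounded in $H$ and, for $k\ge1$, $ev_n(t_k)=G(\sigma^k)$ is bounded in $S'$. We conclude by~\eqref{eq:korn}, since $v_n(0)=u^0+u^1\in V$.
\end{proof}

By Lemma~\ref{lem:estimate}, along a subsequence which we do not relabel,
\begin{equation}\label{eq:limits}
u_n\rightharpoonup u\quad\text{in $W^{2,2}(0,T;H)$},\qquad\sigma_n\overset{*}{\rightharpoonup}\sigma\quad\text{in $L^\infty(0,T;S)$}.
\end{equation}
In particular $u(0)=u^0$ and $\dot u(0)=u^1$. We set $v:=u+\dot u$, and we define $v_n^+(t):=v_n(t_k)$ and $g_n^+(t):=g(t_k)$ for $t\in I_k$. Since $g\in C^0([0,T];V)$, we have $g_n^+\to g$ in $L^\infty(0,T;V)$.

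\begin{lemma}\label{lem:limit}
We have $v\in L^\infty(0,T;V)$ and $v(t)-g(t)\in V_t^D$ for all $t\in[0,T]$. Moreover,
\begin{equation}\label{eq:limits2}
v_n^+\to v\quad\text{in $L^2(0,T;H)$},\qquad G(\sigma_n)=ev_n^+\rightharpoonup ev\quad\text{in $L^{p'}(0,T;S')$}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t\in[0,T]$, and let $s_n$ be a node of the $n$-th partition, with $s_n\to t$. By~\eqref{eq:limits}, we have $v_n(t)\rightharpoonup v(t)$ in $H$ and $\|v_n(s_n)-v_n(t)\|_H\le C|s_n-t|^{1/2}$. Since $v_n(s_n)$ is bounded in $V$, which is reflexive and compactly embedded in $H$, it follows that
\[
v_n(s_n)\to v(t)\quad\text{weakly in $V$ and strongly in $H$},\qquad\|v(t)\|_V\le C.
\]
Taking $s_n\le t$, we have $v_n(s_n)-g(s_n)\in V_t^D$ by~\eqref{eq:nodes}, and hence $v(t)-g(t)\in V_t^D$. Taking the first node $s_n\ge t$, we see that $v_n^+(t)\to v(t)$ weakly in $V$ and strongly in $H$ for all $t\in(0,T]$. Thus $v$ is weakly measurable in the separable space $V$, hence measurable, and~\eqref{eq:limits2} follows by dominated convergence.
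\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to show that $u\in\mathcal V\cap W^{1,\infty}(0,T;V)$ and to check the three conditions of Definition~\ref{def:weak}.

(i) The function $y:=u-z$ solves $\dot y+y=v-g$ in $H$, so
\[
u(t)-z(t)=\mathrm e^{-t}(u^0-z(0))+\int_0^t\mathrm e^{s-t}(v(s)-g(s))\de s.
\]
By Lemma~\ref{lem:limit}, the integrand is bounded in $V$ and takes values in $V_s^D\subset V_t^D$. Hence $u(t)-z(t)\in V_t^D$ for all $t$, and $u-z\in W^{1,\infty}(0,T;V)$. Since $z\in C^1([0,T];V_0)$, we get $u\in\mathcal V\cap W^{1,\infty}(0,T;V)$.

(ii) Let $\varphi\in\mathcal D$. For $t\in I_k$ we have $\varphi(t)\in V_t^D\subset V^D_{t_k}$, so $\varphi(t)$ is admissible in~\eqref{eq:scheme}. Integrating in time and using~\eqref{eq:limits}, we obtain
\[
\int_0^T(\ddot u-f,\varphi)_H\de t+\int_0^T(\sigma,e\varphi)_{p,p'}\de t=0.
\]
An integration by parts gives~\eqref{eq:weak}.

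(iii) By~\eqref{eq:nodes} and Lemma~\ref{lem:limit}, the function $\varphi_n:=(v_n^+-g_n^+)-(v-g)$ also takes values in $V^D_{t_k}$ on $I_k$, and it tends to $0$ in $L^2(0,T;H)$. Using it in~\eqref{eq:scheme} and recalling Lemma~\ref{lem:estimate}, we find
\[
\int_0^T(\sigma_n,G(\sigma_n)-ev)_{p,p'}\de t=\int_0^T(f_n-\ddot u_n,\varphi_n)_H\de t+\int_0^T(\sigma_n,eg_n^+-eg)_{p,p'}\de t\longrightarrow0.
\]
The map $G$ is monotone by (G1). Therefore, by~\eqref{eq:limits} and~\eqref{eq:limits2}, for all $\xi\in L^p(0,T;S)$
\[
0\le\lim_{n\to\infty}\int_0^T(\sigma_n-\xi,G(\sigma_n)-G(\xi))_{p,p'}\de t=\int_0^T(\sigma-\xi,ev-G(\xi))_{p,p'}\de t.
\]
We choose $\xi=\sigma-\lambda\zeta$ with $\zeta\in L^p(0,T;S)$, divide by $\lambda>0$, and let $\lambda\to0$. By (G3) and dominated convergence, $\int_0^T(\zeta,ev-G(\sigma))_{p,p'}\de t\ge0$. As $\zeta$ is arbitrary, $G(\sigma)=ev=eu+e\dot u$.
\end{proof}

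\section{The energy balance and the viscoelastic paradox}\label{sec:paradox}

We close by recalling the consequence drawn in~\cite[Theorem~4.1 and Corollary~4.3]{CCS} from the regularity of the solution. The test function is the one used there.

\begin{theorem}
Let $(u,\sigma)$ be a weak solution with $u\in W^{2,2}(0,T;H)$. Then, for all $s\in[0,T]$,
\begin{equation}\label{eq:balance}
\frac12\|\dot u(s)\|_H^2+\int_0^s(\sigma,e\dot u)_{p,p'}\de t=\frac12\|\dot u(0)\|_H^2+\mathcal W(s),
\end{equation}
where $\mathcal W(s):=\int_0^s\big[(f,\dot u-\dot z)_H+(\ddot u,\dot z)_H+(\sigma,e\dot z)_{p,p'}\big]\de t$ is the total work.
\end{theorem}

\begin{proof}
For $t\in(0,T]$, let $X_t$ be the closure in $V$ of $\bigcup_{r<t}V_r^D$. We test~\eqref{eq:weak} with $\psi(t)\varphi$, where $r\in[0,T)$ is rational, $\psi\in C_c^1(r,T)$, and $\varphi$ ranges in a countable dense subset of $V_r^D$. This shows that, for a.e.\ $t$,
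\[
(\ddot u(t)-f(t),\varphi)_H+(\sigma(t),e\varphi)_{p,p'}=0\quad\text{for all $\varphi\in X_t$}.
\]
The function $u-z\in W^{1,p'}(0,T;V)$ is continuous and a.e.\ differentiable. Hence $X_t$ contains $u(r)-z(r)$ for all $r\le t$ and, by backward difference quotients, it contains $\dot u(t)-\dot z(t)$ for a.e.\ $t$. Taking this as $\varphi$ and integrating over $(0,s)$ gives~\eqref{eq:balance}.
\end{proof}

Now let $G(\xi)=|\xi|^{p-2}\xi$, so that $G^{-1}(\eta)=|\eta|^{p'-2}\eta$. The mechanical energy is $\mathcal E:=\frac12\|\dot u\|_H^2+\frac1{p'}\|eu\|_{p'}^{p'}$. Its second term is absolutely continuous in time, with derivative $(G^{-1}(eu),e\dot u)_{p,p'}$. Thus~\eqref{eq:balance} becomes
\[
\mathcal E(s)+\int_0^s\big(G^{-1}(eu+e\dot u)-G^{-1}(eu),e\dot u\big)_{p,p'}\de t=\mathcal E(0)+\mathcal W(s),
\]
where the integral is the viscous dissipation. Griffith's balance is the same identity with $\mathcal H^{d-1}(\Gamma_s\setminus\Gamma_0)$ added on the left. It can therefore hold only if $\mathcal H^{d-1}(\Gamma_s\setminus\Gamma_0)=0$ for all $s\in[0,T]$, which is the viscoelastic paradox.

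\begin{thebibliography}{99}

\bibitem{BPSS}
M.~Bul\'i\v cek, V.~Patel, Y.~\c Seng\"ul, and E.~S\"uli,
\emph{Existence and uniqueness of global weak solutions to strain-limiting viscoelasticity with Dirichlet boundary data},
SIAM J. Math. Anal. \textbf{54} (2022), 6186--6222; arXiv:2011.11683.

\bibitem{CCS}
M.~Caponi, A.~Carbotti, and F.~Sapio,
\emph{The viscoelastic paradox in a nonlinear Kelvin-Voigt type model of dynamic fracture},
J. Evol. Equ. \textbf{24} (2024), Paper No.~63. Hypotheses, proofs, and numbering are quoted from arXiv:2310.14250 (October 2023).

\bibitem{DML}
G.~Dal Maso and C.~J.~Larsen,
\emph{Existence for wave equations on domains with arbitrary growing cracks},
Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{22} (2011), 387--408.

\bibitem{DuMu}
R.~G.~Dur\'an and M.~A.~Muschietti,
\emph{The Korn inequality for Jones domains},
Electron. J. Differential Equations (2004), No.~127.

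\bibitem{ET}
I.~Ekeland and R.~Temam,
\emph{Convex Analysis and Variational Problems},
North-Holland, Amsterdam, 1976.

\bibitem{GS}
U.~Gianazza and G.~Savar\'e,
\emph{Abstract evolution equations on variable domains: an approach by minimizing movements},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{23} (1996), 149--178.

\bibitem{Minty}
G.~J.~Minty,
\emph{On a ``monotonicity'' method for the solution of nonlinear equations in Banach spaces},
Proc. Nat. Acad. Sci. U.S.A. \textbf{50} (1963), 1038--1041.

\bibitem{Newmark}
N.~M.~Newmark,
\emph{A method of computation for structural dynamics},
J. Eng. Mech. Div. ASCE \textbf{85} (1959), 67--94.

\bibitem{Patel}
V.~Patel,
\emph{Nonlinear dynamic fracture problems with polynomial and strain-limiting constitutive relations},
arXiv:2108.03896 (2021).

\bibitem{Tasso}
E.~Tasso,
\emph{Weak formulation of elastodynamics in domains with growing cracks},
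Ann. Mat. Pura Appl. (4) \textbf{199} (2020), 1571--1595.

\end{thebibliography}

\end{document}
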